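\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CO}{CO}
\DeclareMathOperator{\rank}{rank}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}

\title{Spaces of circular orders of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baik and Samperton proved that the space $\CO(A)$ of invariant circular orders on a finitely generated abelian group $A$ with positive rank and cyclic torsion subgroup is a Cantor set, in which the rotation orders are dense. We give a short, self-contained proof of both statements. One formula turns a circular order into a linearly ordered free abelian group, and approximating the order then amounts to solving finitely many strict linear inequalities. The argument treats all orders alike, and uses neither dynamics nor convex subgroups. We also recover the extension to all infinite abelian groups due to Clay, Mann and Rivas.

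\smallskip
\noindent \textbf{MSC classes:} 20F60, 06F20, 37E10.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Every subgroup of the circle $S^1=\RR/\ZZ$ inherits a circular order: three distinct elements occur either clockwise or counterclockwise, and translation does not change which. An order obtained by embedding an abelian group $A$ in $S^1$ is called a \emph{rotation order}. In general $A$ has other invariant circular orders, for example those induced by linear orders. Together they form a compact space $\CO(A)$, in which two orders are close if they agree on a large finite set.

Baik and Samperton introduced this space and determined it for finitely generated $A$. They showed that the rotation orders are dense, and concluded that $\CO(A)$ is a Cantor set when $A$ has positive rank and cyclic torsion subgroup \cite[Theorems 3.9 and 3.10]{BS}. These are the results we reprove. The original proof sorts orders into three types by the minimal set of an associated circle action, and classifies each type, using a theorem of Margulis for the minimal actions. It then combines the density of Archimedean linear orders on $\ZZ^n$ with analytic estimates and a Noetherian induction over the quotients of $A$.

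The simplest other proof of the Cantor set theorem that we know is due to Clay, Mann and Rivas, who show that $\CO(A)$ has no isolated points for any infinite abelian group \cite[Theorem B]{CMR}. They split an order lexicographically along its maximal convex subgroup $H$, and embed $A/H$ in $S^1$ by applying H\"older's theorem to a central extension. Three cases remain. If $A/H$ is infinite, they deform its embedding. If $H$ has rank at least two, they invoke Sikora's theorem on spaces of linear orders \cite{Sikora}. Otherwise they construct a nearby order by hand. Density of the rotation orders is not part of their conclusion.

Both proofs decompose the order before perturbing it. Our observation is that no decomposition is needed if the perturbation is made in the central extension. There is a linearly ordered abelian group $L$ with $A=L/\ZZ u$, in which a positively oriented triple becomes three positive elements with sum $u$. Any embedding $L\into\RR$ that sends $u$ to $1$ and keeps these three elements positive gives a rotation order that orients the triple correctly. For finitely many triples, such an embedding can be built one coordinate at a time. This proves density, and the freedom in the last coordinate shows that no order is isolated. The only theorems we quote are the structure theorem for finitely generated abelian groups and Brouwer's characterization of the Cantor set.

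In Section \ref{sec:setup}, we recall the definitions and construct $L$. In Section \ref{sec:fg}, we solve the inequalities and prove the main results, Theorems \ref{thm:dense} and \ref{thm:cantor}. Section \ref{sec:general} is a supplement and is not needed for them. There we deduce the theorem of Clay, Mann and Rivas, together with the density of rotation orders for all countable abelian groups.

\subsection{Attributions}
The ingredients of the proof are classical, and we claim only the way they are combined. The group $L$ is Rieger's unwinding of a circular order, see \cite[\S IV.6]{Fuchs} or \cite[\S 2]{GLL}. It is the extension used in \cite{CMR}, following Zheleva, and Giraudet, Leloup and Lucas use it for the related purpose of studying universal theories of cyclically ordered groups \cite[\S 6]{GLL}. Its group law is usually defined by cases. Our coordinates reflect the known fact that the orientation cocycle represents twice the Euler class, up to sign \cite[\S 2.3]{Calegari}, and they imitate the description of the universal cover of the symplectic group by the Maslov index \cite{LV}. Lemma \ref{lem:elimination} is a form of the well-known density of Archimedean orders on $\ZZ^n$ (compare \cite[Lemma 3.7]{BS}), and the proof we give is Fourier--Motzkin elimination \cite[\S 12.2]{Schrijver}.

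%%%%%
%%%%%
\section{Circular orders and their unwindings}\label{sec:setup}
Throughout, $A$ is an abelian group, written additively, and an \emph{embedding} is an injective homomorphism.

\subsection{The space of circular orders}\label{ss:CO}
We work with the cocycle definition from \cite{BS}.

\begin{defn}\label{defn:CO}
A \emph{circular order} on $A$ is a function $c:A^3\to\{-1,0,1\}$ such that, for all $w,x,y,z\in A$,
\begin{itemize}
\item[(DV)] $c(x,y,z)=0$ if and only if two of $x,y,z$ are equal;
\item[(C)] $c(x,y,z)-c(w,y,z)+c(w,x,z)-c(w,x,y)=0$;
\item[(H)] $c(w+x,w+y,w+z)=c(x,y,z)$.
\end{itemize}
The set of circular orders, with the topology induced from the product $\{-1,0,1\}^{A^3}$, is denoted $\CO(A)$.
\end{defn}

Setting $z=x$ in (C) gives $c(w,y,x)=-c(w,x,y)$. Hence the sets
$$U_T:=\{c\in\CO(A)\mid c(t)=+1\text{ for all }t\in T\},\qquad T\subset A^3\text{ finite},$$
form a basis for the topology. Each instance of an axiom involves finitely many values of $c$, so $\CO(A)$ is closed in the product. It is therefore compact and zero-dimensional, and it is metrizable if $A$ is countable.

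\subsection{Rotation orders}\label{ss:rotation}
In the standard circular order $c_{S^1}$ on $S^1=\RR/\ZZ$, we have $c_{S^1}(r,s,t)=+1$ exactly when $s-r$, $t-s$ and $r-t$ are represented by three positive real numbers with sum $1$. An embedding $\rho:A\into S^1$ defines the \emph{rotation order}
$$c_\rho(x,y,z):=c_{S^1}(\rho(x),\rho(y),\rho(z)).$$
In the language of \cite{BS}, these are the orders that are dynamically realized by rotations.

\begin{lem}\label{lem:digits}
The order $c_\rho$ determines the embedding $\rho$.
\end{lem}

\begin{proof}
Regard $\rho(a)$ as a number in $[0,1)$. It is less than $\frac12$ if and only if $a=0$ or $c_\rho(0,a,2a)=+1$. Applying this test to $a,2a,4a,\dots$ reads off the binary digits of $\rho(a)$.
\end{proof}

\subsection{Unwinding a circular order}\label{ss:unwinding}
An example explains the formula in the next lemma. Label each real number $t$ by the pair $(t\bmod 1,\lfloor t\rfloor+\lceil t\rceil)$. The second entry is even exactly when $t$ is an integer, and equals $1$ when $0<t<1$. If $0<s,t<1$, then the second entry for $s+t$ is $2-c_{S^1}(0,s,s+t)$. In this way the ordered group $\RR$ can be rebuilt from the circular order on $\RR/\ZZ$. The same recipe works for any circular order.

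\begin{lem}[Rieger's unwinding]\label{lem:unwinding}
Let $c\in\CO(A)$. The set
$$L:=\{(a,m)\in A\times\ZZ\mid m\text{ is even if and only if }a=0\}$$
is a torsion-free abelian group under the operation
$$(a,m)+(b,n):=\bigl(a+b,\ m+n-c(0,a,a+b)\bigr).$$
Moreover, with $u:=(0,2)$,
\begin{enumerate}
\item the projection $\pi:L\to A$ is a surjective homomorphism with kernel $\ZZ u$;
\item the set $P:=\{(a,m)\in L\mid m>0\}$ is closed under addition;
\item if $c(x,y,z)=+1$, then $(y-x,1)+(z-y,1)+(x-z,1)=u$.
\end{enumerate}
\end{lem}

\begin{proof}
First consider the operation on all of $A\times\ZZ$. Associativity is the identity
$$c(0,a,a+b)+c(0,a+b,a+b+d)=c(0,b,b+d)+c(0,a,a+b+d),$$
which, in view of (H), is (C) for the quadruple $(0,a,a+b,a+b+d)$. By (DV), adding $(0,k)$ to $(a,m)$ on either side gives $(a,m+k)$, and $(-a,-m)$ is inverse to $(a,m)$. So we have a group in which the elements $(0,k)$ are central. To see that it is abelian, write it multiplicatively for a moment. Since $|c|\le1$, any two elements satisfy $gh=hg\cdot(0,k)$ with $|k|\le2$. Then $g^3h=hg^3\cdot(0,3k)$, so also $|3k|\le2$, and $k=0$.

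Next we check that $L$ is a subgroup. It contains $(0,0)$ and is closed under inverses. Let $(a,m),(b,n)\in L$. If $a$, $b$ and $a+b$ are nonzero, then $m$, $n$ and $c(0,a,a+b)$ are all odd. Otherwise $c(0,a,a+b)=0$, and either exactly one of $a,b$ is zero and $m+n$ is odd, or $a+b=0$ and $m+n$ is even. In each case the sum lies in $L$.

Now (1) is clear, and (2) holds because $c\le1$. Every nonzero element of $L$ lies in $P$ or $-P$, so (2) implies that $L$ is torsion-free. Finally, if $c(x,y,z)=+1$, then $(y-x,1)+(z-y,1)=(z-x,1)$ by (H), and $(z-x,1)+(x-z,1)=u$ by (DV).
\end{proof}

%%%%%
%%%%%
\section{Finitely generated abelian groups}\label{sec:fg}

\subsection{Embeddings in $\RR$}\label{ss:elimination}
The linear order defined by $P$ need not come from an embedding of $L$ in $\RR$. When $L$ has finite rank, however, any finite part of it does.

\begin{lem}\label{lem:elimination}
Let $L$ be a free abelian group of finite rank, let $P\subset L\setminus\{0\}$ be closed under addition, and let $S\subset P$ be finite. Then some embedding $\lambda:L\into\RR$ is positive on $S$. For any splitting $L=K\oplus\ZZ e$ with $e\ne0$, there are uncountably many such embeddings with a common restriction to $K$.
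\end{lem}

\begin{proof}
We induct on the rank, the case $L=0$ being trivial. Let $L=K\oplus\ZZ e$. Replacing the elements of $S$ by positive multiples, we may assume that they have the forms
$$p_h,\qquad Ne-a_i,\qquad b_j-Ne,$$
where $p_h,a_i,b_j\in K$ and $N$ is a single positive integer. Adding the last two forms shows that $b_j-a_i\in P\cap K$. By induction, some embedding $\mu:K\into\RR$ is positive on all the $p_h$ and all the $b_j-a_i$. Thus the real numbers $\theta$ satisfying
$$N\theta>\mu(a_i)\ \text{ for all } i\qquad\text{and}\qquad N\theta<\mu(b_j)\ \text{ for all }j$$
form a nonempty open interval, possibly unbounded. For each such $\theta$, the extension of $\mu$ given by $\lambda(e)=\theta$ is positive on $S$. It is injective unless $\theta$ lies in the $\QQ$-span of $\mu(K)$, which is countable.
\end{proof}

\subsection{Topology of $\CO(A)$}\label{ss:topology}
We now obtain the density of rotation orders and the absence of isolated points at the same time.

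\begin{thm}\label{thm:dense}
Let $A$ be a finitely generated abelian group. Every nonempty open subset of $\CO(A)$ contains a rotation order. If $\rank(A)>0$, it contains uncountably many.
\end{thm}

\begin{proof}
It suffices to treat a nonempty basic set $U_T$. Choose $c\in U_T$, and let $L$, $P$, $u$ and $\pi$ be as in Lemma \ref{lem:unwinding}. The group $L$ is torsion-free, and it is finitely generated because $L/\ZZ u\cong A$. So it is free abelian of finite rank. Let $S\subset P$ consist of $u$ and the elements
$$(y-x,1),\quad(z-y,1),\quad(x-z,1)\qquad\text{for }(x,y,z)\in T.$$
Lemma \ref{lem:elimination} gives an embedding $\lambda:L\into\RR$ that is positive on $S$. The rescaled embedding $\lambda/\lambda(u)$ carries $\ZZ u$ onto $\ZZ$, so it induces an embedding $\rho:A\into\RR/\ZZ$. For $(x,y,z)\in T$, it sends the three displayed elements to positive real numbers representing $\rho(y)-\rho(x)$, $\rho(z)-\rho(y)$ and $\rho(x)-\rho(z)$. These numbers sum to $1$ by Lemma \ref{lem:unwinding}(3). Hence $c_\rho\in U_T$.

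If $\rank(A)>0$, compose $\pi$ with a surjection $A\onto\ZZ$ and let $K$ be the kernel. Then $L=K\oplus\ZZ e$ for some $e\neq0$, and $u\in K$. By Lemma \ref{lem:elimination}, we can give $\lambda(e)$ uncountably many values while keeping $\lambda(u)$ fixed. So $\rho(\pi(e))=\lambda(e)/\lambda(u)\bmod1$ takes uncountably many values, and Lemma \ref{lem:digits} shows that we obtain uncountably many orders in $U_T$.
\end{proof}

\begin{thm}\label{thm:cantor}
If $A$ is a finitely generated abelian group with positive rank and cyclic torsion subgroup, then $\CO(A)$ is a Cantor set.
\end{thm}

\begin{proof}
Write $A=\ZZ^n\times\ZZ/m\ZZ$ with $m\ge1$, and choose real numbers such that $1,\theta_1,\dots,\theta_n$ are linearly independent over $\QQ$. Sending the standard generators to $\theta_1,\dots,\theta_n,\frac1m$ embeds $A$ in $S^1$, so $\CO(A)$ is nonempty. It has no isolated points by Theorem \ref{thm:dense}. By Brouwer's theorem \cite[Theorem 7.4]{Kechris}, a nonempty, compact, metrizable, zero-dimensional space without isolated points is a Cantor set.
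\end{proof}

The results of \cite{BS} on automorphisms follow as well. A circular order is \emph{genuine} if it is not induced by an invariant linear order, and $\alpha\in\Aut(A)$ acts on $\CO(A)$ by precomposition with $\alpha^{-1}$.

\begin{cor}\label{cor:aut}
Let $A\ne0$ be a finitely generated, circularly orderable abelian group. Rotation orders are genuine, and $\Aut(A)$ permutes them freely. Hence the genuine orders are dense, and $\Aut(A)$ acts faithfully on them.
\end{cor}

\begin{proof}
If $c_\rho$ were induced by a linear order, any $a>0$ would satisfy $c_\rho(0,2^ka,2^{k+1}a)=+1$ for all $k\ge0$. Then every binary digit of $\rho(a)$ would vanish, contradicting injectivity. Next, $\alpha\cdot c_\rho=c_{\rho\circ\alpha^{-1}}$, which by Lemma \ref{lem:digits} equals $c_\rho$ only when $\alpha$ is the identity. The last statement now follows from Theorem \ref{thm:dense}.
\end{proof}

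%%%%%
%%%%%
\section{Arbitrary abelian groups}\label{sec:general}
A basic open set involves only finitely many elements of $A$. To remove the hypothesis of finite generation, we therefore need to extend rotation orders from subgroups.

\begin{lem}\label{lem:extend}
Let $B$ be a finitely generated subgroup of a circularly orderable abelian group $A$, and let $\rho:B\into S^1$ be an embedding. Then $\rho$ extends to an embedding of any countable subgroup $B'$ with $B\le B'\le A$, and $c_\rho$ extends to a circular order on $A$.
\end{lem}

\begin{proof}
By passing along an increasing chain of finitely generated subgroups, we may assume that $B'/B$ is infinite cyclic or has prime order $p$. In the first case $B'\cong B\oplus\ZZ$, and we send the new generator to a point with no nonzero multiple in the countable group $\rho(B)$.

In the second case, extend $\rho$ to a homomorphism on $B'$, using the divisibility of $S^1$. If its kernel $C$ is nontrivial, then $|C|=p$ and $B'=B\oplus C$. By Theorem \ref{thm:dense}, the group $B'$ admits some embedding in $S^1$, so $C$ is its only subgroup of order $p$. Thus $\rho(B)$ has no element of order $p$, and we obtain an embedding by sending a generator of $C$ to $\frac1p$ instead.

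Finally, for each finitely generated $B'\ge B$, consider the functions $A^3\to\{-1,0,1\}$ that restrict to a circular order on $B'$ extending $c_\rho$. These sets of functions are closed and, by the above, have the finite intersection property. Any point of their intersection is a circular order on $A$ extending $c_\rho$.
\end{proof}

The second assertion below is \cite[Theorem B]{CMR}.

\begin{thm}\label{thm:general}
Let $A$ be an abelian group. If $A$ is countable, then the rotation orders are dense in $\CO(A)$. If $A$ is infinite, then $\CO(A)$ has no isolated points.
\end{thm}

\begin{proof}
Suppose $U_T$ is nonempty, and let $B$ be a finitely generated subgroup containing the entries of the triples in $T$. Theorem \ref{thm:dense} gives an embedding $\rho:B\into S^1$ with $c_\rho=+1$ on $T$. If $A$ is countable, Lemma \ref{lem:extend} extends $\rho$ to $A$, which proves density.

Now let $A$ be infinite. By Lemmas \ref{lem:digits} and \ref{lem:extend}, it is enough to find two such embeddings $\rho$ for some choice of $B$. If $A$ has an element of infinite order, include it in $B$ and apply Theorem \ref{thm:dense}. Otherwise every finitely generated subgroup of $A$ is finite and embeds in $S^1$, so $B$ lies in arbitrarily large finite cyclic subgroups $B'$. Since Euler's totient function tends to infinity, we can choose $B'$ with $|\Aut(B')|>|\Aut(B)|$. The restriction map $\Aut(B')\to\Aut(B)$ then has a nontrivial element $\alpha$ in its kernel. If $\rho':B'\into S^1$ extends $\rho$, then $\rho'$ and $\rho'\circ\alpha$ are distinct embeddings of $B'$ that both restrict to $\rho$.
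\end{proof}

%%%%%
%%%%%
\end{document}
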